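\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{corollary}{Corollary}

\title{Strong infinite-dimensionality of hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\scriptsize
We prove that the hyperspace of subcontinua of any compactum of dimension at
least two is strongly infinite-dimensional and has infinite integral
cohomological dimension. The same holds for all its small Whitney levels.
This strengthens theorems of Levin--Sternfeld and Levin--Rogers. As an
application we obtain a dichotomy for hyperspaces of hereditarily
indecomposable continua.
\end{abstract}

\section{Introduction}

A compactum is a compact metrizable space, and a continuum is a nonempty
connected compactum. Maps are continuous, and ${\bf I}=[0,1]$. The space of
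subcontinua of a compactum $X$, with the Hausdorff metric, is denoted by $C(X)$.
A {\sl Whitney map} is a map $\mu\colon C(X)\to[0,\infty)$ which vanishes on
singletons and satisfies $\mu(M)<\mu(N)$ for $M\subsetneq N$. Its fibers are the
{\sl Whitney levels}. A continuum is {\sl hereditarily indecomposable} if of any
two intersecting subcontinua one contains the other. We write $H^*$ for \v Cech
cohomology with integer coefficients and $\dim_G$ for cohomological dimension
over a group $G$.

Let $u$ be a map of a compactum $P$ to an $m$-dimensional cube $B$. It is
{\sl essential} if its restriction to $u^{-1}(\partial B)$ has no extension
$P\to\partial B$. Let
$$e(u)\in H^m(P,u^{-1}(\partial B))$$
be the pullback of a generator of $H^m(B,\partial B)$. If $e(u)\ne0$, then $u$ is
essential, and for $m=2$ the converse holds. A compactum has dimension at least
$2$ exactly when it has an essential map to a square. For a map
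$u=(u_1,u_2,\dots)\colon P\to{\bf I}^\infty$ put $u^m=(u_1,\dots,u_m)$; if
$u^{m+1}$ is essential, so is $u^m$. The space $P$ is
{\sl strongly infinite-dimensional} if for some such $u$ all the maps $u^m$ are
essential, and {\sl weakly infinite-dimensional} otherwise. It is a
{\sl $C$-space} if from any sequence of open covers one can pass to disjoint open
families, one refining each cover, which together cover $P$. Every $C$-space is
weakly infinite-dimensional. See \cite{eng,fed} for these notions.

Kelley \cite{kel} showed that $\dim C(X)=\infty$ for every hereditarily
indecomposable continuum $X$ with $\dim X\ge2$. By a theorem of Bing \cite{bing},
this gives the same conclusion for all continua of dimension at least $3$.
Dimension $2$ was settled by Levin and Sternfeld \cite{levstern}. Levin and
Rogers \cite{levrog} then proved that $C(X)$ is not a $C$-space whenever
$\dim X\ge2$, and Stadnicki \cite{stad} extended their theorem to non-metrizable
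continua. To our knowledge these are the strongest results in this direction, and
the following two questions have remained open.

\bigskip
${\bf (Q_1)}$ Is $C(X)$ strongly infinite-dimensional for every continuum $X$
with $\dim X\ge2$?

\bigskip
${\bf (Q_2)}$ Is $\dim_{\mathbb Z}C(X)=\infty$ for every continuum $X$ with
$\dim X\ge2$?
\bigskip

A positive answer to either question implies the Levin--Rogers theorem. For
${\bf (Q_2)}$ this is because $\dim=\dim_{\mathbb Z}$ for compact $C$-spaces
\cite{ancel}. The equality fails for general compacta \cite{dran}, so
${\bf (Q_2)}$ is not a formal consequence of the earlier results. We answer both
questions.

\begin{theorem}
\label{main}
If $X$ is a compactum with $\dim X\ge2$, then $C(X)$ is strongly
infinite-dimensional and $\dim_{\mathbb Z}C(X)=\infty$.
\end{theorem}

One explicit map to the Hilbert cube is responsible for both conclusions. Fix the
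square $D=[-1,2]^2$ and maps $b_1,b_2,\dots\colon\mathbb R\to{\bf I}$ which have
pairwise disjoint supports in ${\bf I}$ and each take the value $1$. For a real
number $z$ put $\langle z\rangle=\min\{1,\max\{0,z\}\}$.

\begin{theorem}
\label{explicit}
Let $f=(\alpha,\beta)\colon X\to D$ be a map of a compactum. Define
$u\colon C(X)\to{\bf I}^\infty$ by
$$u_l(M)=\Big\langle\,\max_{x\in M}\,b_l(\beta(x))\,\alpha(x)\Big\rangle .$$
Let $k\ge1$ and $m\ge2$ be integers. If $k\,e(f)\ne0$, then $k\,e(u^m)\ne0$.
\end{theorem}

The factor $k$ lets us change the coefficients.

\begin{corollary}
Let $G$ be a subring of $\mathbb Q$ with unit. If $X$ is a compactum and
$\dim_GX\ge2$, then $\dim_GC(X)=\infty$.
\end{corollary}

\begin{proof}
For compact pairs $H^*(\,\cdot\,;G)=H^*(\,\cdot\,)\otimes G$. An integral class
dies in this group exactly when it is killed by a positive integer invertible in
$G$. Since $\dim_GX\ge2$, there is a closed set $A$ for which
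$H^1(X;G)\to H^1(A;G)$ is not onto \cite{dransurvey}. So some $a\in H^1(A)$ has
$k\,\delta a\ne0$ in $H^2(X,A)$ for all $k$ invertible in $G$. Represent $a$ by a
map $A\to\partial D$ and extend this map to $f\colon X\to D$. The class $e(f)$
restricts to $\pm\delta a$. By Theorem \ref{explicit}, $e(u^m)$ is nonzero with
coefficients in $G$ for every $m\ge2$.
\end{proof}

The conclusions of Theorem \ref{main} already hold for each small Whitney level.

\begin{theorem}
\label{levels}
Let $X$ be a compactum with $\dim X\ge2$ and let $\mu$ be a Whitney map on
$C(X)$. There is $s_0>0$ such that for $0<s<s_0$ the level $\mu^{-1}(s)$ is
strongly infinite-dimensional and $\dim_{\mathbb Z}\mu^{-1}(s)=\infty$.
\end{theorem}

The next two theorems were known with the weaker conclusion that $C(X)$ is not a
$C$-space (\cite{levrog} and \cite{stad}, respectively).

\begin{theorem}
\label{dichotomy}
Let $X$ be a hereditarily indecomposable continuum. Then either $\dim C(X)\le2$,
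or $C(X)$ is strongly infinite-dimensional and $\dim_{\mathbb Z}C(X)=\infty$.
\end{theorem}

\begin{theorem}
\label{hausdorff}
Theorem \ref{main} holds for all compact Hausdorff spaces $X$, with the Vietoris
topology on $C(X)$.
\end{theorem}

Our starting point is the method of Turygin \cite[Lemma 2.3]{tur}, who refined an
argument of Toru\'nczyk \cite{tor}. To cut all fibers of a map at once, he fixes
an infinite sequence of pairwise disjoint walls. Choices made in different walls
cannot interfere, and property $C$ of the base decides which wall serves which
fiber. We keep the disjoint walls, namely the sets where $b_l\circ\beta>0$, but
choose only one real number in each of them. For a given continuum, at most one
point of the resulting cube of parameters is then a bad choice. To avoid that
point we do not need property $C$. An inessential map suffices, and so does a
vanishing cohomology class if finite-valued choices are allowed.

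\begin{remark}
Several other ingredients are borrowed. The use of Whitney levels of hereditarily
indecomposable continua is due to Kelley \cite{kel}, and Levin and Rogers
\cite{levrog} combined it with property $C$. Passing to a Bing partition of
$X\times{\bf I}$ is an idea of Levin and Sternfeld \cite{levstern}. The
finite-valued choices in Lemma \ref{avoid} are a form of the weighted maps of
Darbo \cite{darbo}.
\end{remark}

\section{Proofs}

Throughout this section $X$ is a compactum and $S^1$ is the group of complex
numbers of modulus $1$. We use three standard facts about continua (see
\cite{illnad}).
\begin{itemize}
\item Whitney maps exist on every $C(X)$.
\item Each point $y$ of a continuum $Y$ is joined to $Y$ by a path in $C(Y)$
consisting of continua which contain $y$.
\item If no subcontinuum of a compactum meets both of two disjoint closed sets,
then some clopen set contains the first of them and misses the second.
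\end{itemize}

The first lemma is where the disjointness of the walls is used.

\begin{lemma}
\label{walls}
Let $P$ be a compactum and $\varepsilon>0$. Let $q\mapsto M_q$ be a map
$P\to C(X)$, and let $\gamma\colon X\to\mathbb R$ and
$\varphi\colon X\times P\to\mathbb R$ be maps. Define
$u\colon P\to{\bf I}^\infty$ and, for $t\in{\bf I}^m$, functions $\varphi_t$ by
\begin{align*}
u_l(q)&=\Big\langle\varepsilon^{-1}\max_{x\in M_q}b_l(\gamma(x))\,
\varphi(x,q)\Big\rangle,\\
\varphi_t(x,q)&=\varphi(x,q)-\varepsilon\sum_{l=1}^m t_l\,b_l(\gamma(x)).
\end{align*}
Then $\varphi-\varepsilon\le\varphi_t\le\varphi$. If $\gamma(M_q)\supset{\bf I}$
and $t\ne u^m(q)$, then $\varphi_t(\,\cdot\,,q)$ is not identically zero on $M_q$.
\end{lemma}

\begin{proof}
At every point at most one of the functions $b_l$ is nonzero, which gives the
inequalities. Suppose that $\varphi_t(\,\cdot\,,q)$ vanishes on $M_q$. Multiplying
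by $b_l\circ\gamma$, where $l\le m$, we get
$$b_l(\gamma(x))\,\varphi(x,q)=\varepsilon\,t_l\,b_l(\gamma(x))^2
\qquad(x\in M_q).$$
Since $\gamma(M_q)\supset{\bf I}$, the maximum of the right side is
$\varepsilon t_l$. Hence $u_l(q)=t_l$ for all $l\le m$.
\end{proof}

Let $\pi\colon P'\to P$ be a surjective map of compacta with finite fibers. We
say that $\pi$ {\sl has weight $k$} if the following holds. For every map $Z\to P$
of a compactum and every map $\psi\colon Z\times_PP'\to S^1$ of the fiber product,
there is a map $N\psi\colon Z\to S^1$ such that
$$N\psi(z)=c^k\quad\text{whenever $\psi$ is identically equal to $c$ over $z$.}$$
A homeomorphism has weight $1$. A composition of two maps of weight $1$ has
weight $1$: apply the definition twice, using
$Z\times_PP''=(Z\times_PP')\times_{P'}P''$.

\begin{lemma}
\label{avoid}
Let $v\colon P\to{\bf I}^m$ be a map of a compactum.

(i) If $v$ is inessential, then there is a map $P\to{\bf I}^m$ whose graph is
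disjoint from the graph of $v$.

(ii) If $m\ge2$, $k\ge1$ and $k\,e(v)=0$, then there is a closed set
$P'\subset P\times{\bf I}^m$, disjoint from the graph of $v$, whose projection to
$P$ has weight $k$.
\end{lemma}

\begin{proof}
Let $S=\partial{\bf I}^m$. For a point $z$ other than the center of the cube, let
$r(z)$ be the point of $S$ on the ray from the center in the direction opposite
to $z$. Thus $r(z)\ne z$.

(i) Let $w\colon P\to S$ agree with $v$ on $v^{-1}(S)$. Then $r(w(q))\ne v(q)$ for
every $q$.

(ii) For a closed cube $J$ concentric with ${\bf I}^m$ and lying in its interior,
let $A_J$ be the closure of ${\bf I}^m\setminus J$ and let $P_J=v^{-1}(A_J)$. The
sets $P_J$ decrease to $v^{-1}(S)$ as $J$ grows. By continuity of \v Cech
cohomology, we can choose $J$ so that $k$ kills the pullback to $H^m(P,P_J)$ of a
generator of $H^m({\bf I}^m,A_J)$. If $\iota$ generates $H^{m-1}(S)$, that
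generator is $\pm\delta r^*\iota$. Therefore the class
$k\,(rv)^*\iota\in H^{m-1}(P_J)$ extends over $P$.

Choose a base point $*\in S$. By the Dold--Thom theorem \cite{dt}, the infinite
symmetric product $SP^\infty(S)$ is a $K(\mathbb Z,m-1)$. The map
$P_J\to SP^\infty(S)$ which sends $q$ to $k$ copies of the point $rv(q)$
represents $k\,(rv)^*\iota$. By the homotopy extension theorem it extends over
$P$. The image of the extension is compact, so it lies in $SP^n(S)$ for some
$n\ge k$. We thus have an unordered $n$-tuple $T_1(q),\dots,T_n(q)$ of points of
$S$, depending continuously on $q\in P$. For $q\in P_J$ it consists of $k$ copies
of $rv(q)$ and $n-k$ copies of $*$.

Put $Q=v^{-1}(J)$, so that $P=P_J\cup Q$, and let
$$P'=\{(q,rv(q)):q\in P_J\}\ \cup\
\{(q,t):q\in Q,\ t\in\{*,T_1(q),\dots,T_n(q)\}\}.$$
This set is closed and projects onto $P$ with finite fibers. It misses the graph
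of $v$, because $r(z)\ne z$ and $J\cap S=\varnothing$.

Let $Z\to P$ and $\psi\colon Z\times_PP'\to S^1$ be given. Write $q$ for the image
of $z\in Z$ and $\psi(z,t)$ for $\psi(z,(q,t))$. Define
$$N\psi(z)=
\begin{cases}
\psi(z,rv(q))^k,& q\in P_J,\\[1mm]
\psi(z,*)^{k-n}\prod_{i=1}^n\psi(z,T_i(q)),& q\in Q.
\end{cases}$$
The second expression is symmetric in the points $T_i(q)$, hence continuous. The
two expressions agree when $q\in P_J\cap Q$. So $N\psi$ is a map, and it equals
$c^k$ at every $z$ over which $\psi$ is identically $c$.
\end{proof}

\begin{lemma}
\label{lift}
Let $f\colon X\to D$ satisfy $k\,e(f)\ne0$. Then there are a hereditarily
indecomposable continuum $Y$ and a map $p\colon Y\to X$ with $k\,e(fp)\ne0$.
\end{lemma}

\begin{proof}
By Bing's theorem (\cite{bing}, see also \cite{lev}), any two disjoint closed
subsets of a compactum are separated by a closed set whose components are all
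hereditarily indecomposable. Let $Z\subset X\times{\bf I}$ be such a set
separating $X\times\{0\}$ from $X\times\{1\}$, and let $p\colon Z\to X$ be the
projection. Choose a map $\theta\colon X\times{\bf I}\to{\bf I}$ equal to $0$ on
$X\times\{0\}$ and to $1$ on $X\times\{1\}$, with $\theta^{-1}(1/2)=Z$.

Put $A=f^{-1}(\partial D)$ and $E=(X\times\partial{\bf I})\cup(A\times{\bf I})$.
The self-map $\Theta(x,s)=(x,\theta(x,s))$ of the pair $(X\times{\bf I},E)$ is
homotopic to the identity. It takes the closed sets $\{\theta\le1/2\}$ and
$\{\theta\ge1/2\}$ into $X\times[0,1/2]$ and $X\times[1/2,1]$, respectively. The
Mayer--Vietoris coboundaries of these two covers,
$$\Delta'\colon H^2(Z,p^{-1}(A))\to H^3(X\times{\bf I},E),\qquad
\Delta\colon H^2(X,A)\to H^3(X\times{\bf I},E),$$
therefore satisfy $\Delta'p^*=\Theta^*\Delta=\Delta$. The map $\Delta$ is the
suspension isomorphism. Hence $p^*$ is injective, and $k\,e(fp)\ne0$ on $Z$.

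A class which vanishes on a component of $Z$ vanishes on a clopen neighborhood of
that component. If $k\,e(fp)$ vanished on every component, it would vanish on the
members of a finite clopen partition of $Z$, and so on $Z$. Thus a suitable
component can serve as $Y$.
\end{proof}

\begin{lemma}
\label{levelmap}
Let $p\colon Y\to X$ be a map of a hereditarily indecomposable continuum, let
$\mu$ be a Whitney map on $C(X)$, and let $0<s\le\mu(p(Y))$. There is a map
$y\mapsto M_y$ from $Y$ to $\mu^{-1}(s)$ such that $M_y=p(K)$ whenever
$y\in K\in C(Y)$ and $\mu(p(K))=s$.
\end{lemma}

\begin{proof}
Along a path from $\{y\}$ to $Y$ we find a continuum $K\ni y$ with $\mu(p(K))=s$.
Two such continua are nested. Their images are then nested and have the same value
of $\mu$, so they coincide. Thus $M_y$ is well defined. The graph of
$y\mapsto M_y$ is the image of the compact set
$\{(y,K):y\in K,\ \mu(p(K))=s\}$, so this function is continuous.
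\end{proof}

Given a map $f=(\alpha,\beta)\colon X\to D$, call a continuum $M\subset X$
{\sl crossing} if $\beta(M)=[-1,2]$.

\begin{lemma}
\label{cut}
Let $f=(\alpha,\beta)\colon X\to D$ be a map and $\mu$ a Whitney map on $C(X)$.
Let $s>0$ be such that $\mu(M)>s$ for every crossing continuum $M$, and put
$P=\mu^{-1}(s)$. Suppose that $\pi\colon P'\to P$ has weight $k$ and that
$\varphi\colon X\times P'\to\mathbb R$ is a map such that

(a) $\alpha(x)-1\le\varphi(x,q)\le\alpha(x)$ for all $x$ and $q$;

(b) for each $q\in P'$ the function $\varphi(\,\cdot\,,q)$ is not identically zero
on the continuum $\pi(q)$.

\noindent Then $k\,e(f)=0$.
\end{lemma}

\begin{proof}
Suppose that $k\,e(f)\ne0$, and take $p\colon Y\to X$ from Lemma \ref{lift}. The
map $fp$ is essential, hence onto. So $p(Y)$ is crossing, and Lemma
\ref{levelmap} gives a map $y\mapsto M_y$ from $Y$ to $P$. Form the fiber product
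$$Y'=\{(y,q)\in Y\times P':M_y=\pi(q)\}.$$
We regard $\alpha$ and $\beta$ also as functions on $Y$ and $Y'$. Put
$\varphi_1(y,q)=\varphi(p(y),q)$ and $L=\varphi_1^{-1}(0)\subset Y'$.

We claim that no continuum $\Gamma\subset L$ meets both $\{\beta=-1\}$ and
$\{\beta=2\}$. The image of such a $\Gamma$ in $X$ would be crossing, so its value
of $\mu$ would exceed $s$. Following a path in $C(\Gamma)$ from a singleton to
$\Gamma$, we find a continuum $\Gamma_0\subset\Gamma$ whose projection $K$ to $Y$
satisfies $\mu(p(K))=s$. By Lemma \ref{levelmap}, $M_y=p(K)$ for every $y\in K$.
Hence the second coordinate maps $\Gamma_0$ into the finite set $\pi^{-1}(p(K))$,
and so it has a constant value $q$ on $\Gamma_0$. Since $\Gamma_0\subset L$, the
function $\varphi(\,\cdot\,,q)$ vanishes on $p(K)=\pi(q)$. This contradicts (b)
and proves the claim.

Consequently $L$ is the union of disjoint closed sets
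$L_0\supset L\cap\{\beta=-1\}$ and $L_1\supset L\cap\{\beta=2\}$. Choose a map
$\varphi_2\colon Y'\to\mathbb R$ equal to $-1$ on $L_0\cup\{\beta=-1\}$ and to $1$
on $L_1\cup\{\beta=2\}$. The complex function $\Phi=\varphi_1+i\varphi_2$ has no
zeros on $Y'$.

Let $g=\alpha+i\beta$, let $B=(fp)^{-1}(\partial D)$, and let $B'$ be the preimage
of $B$ in $Y'$. Where $\alpha\in\{-1,2\}$, the real parts of $\Phi$ and $g$ are
nonzero and have the same sign, by (a). Where $\beta\in\{-1,2\}$, the same is true
of the imaginary parts. So on $B'$ the linear homotopy from $\Phi$ to $g$ avoids
zero. By the homotopy extension theorem, the map $g/|g|\colon B'\to S^1$ extends
to a map $\psi\colon Y'\to S^1$.

Over a point $y\in B$ the map $\psi$ is identically equal to $g(y)/|g(y)|$. Since
$\pi$ has weight $k$, the map $N\psi\colon Y\to S^1$ extends $(g/|g|)^k$ from $B$
to $Y$. The class $e(fp)$ is, up to sign, the coboundary of the class of $g/|g|$
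in $H^1(B)$. Hence $k\,e(fp)=0$, contrary to the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Assume that $k\,e(u^m)=0$. Take a Whitney map $\mu_0$ on $C(X)$ with
$\mu_0\le1/2$ and put
$$\mu(M)=\operatorname{diam}\beta(M)+\mu_0(M),\qquad s=5/2,\qquad P=\mu^{-1}(s).$$
Then $\mu$ is a Whitney map, and $\mu(M)\ge3>s$ for every crossing continuum. For
$M\in P$ the set $\beta(M)$ is a subinterval of $[-1,2]$ of length at least $2$,
so it contains ${\bf I}$.

The restriction $v$ of $u^m$ to $P$ satisfies $k\,e(v)=0$. Let
$P'\subset P\times{\bf I}^m$ be given by Lemma \ref{avoid}(ii), and define
$$\varphi(x,(M,t))=\alpha(x)-\sum_{l=1}^m t_l\,b_l(\beta(x)),\qquad (M,t)\in P'.$$
Apply Lemma \ref{walls} to the function $\alpha$, with $\gamma=\beta$ and
$\varepsilon=1$. Since $t\ne u^m(M)$ on $P'$, it shows that $\varphi$ satisfies
conditions (a) and (b) of Lemma \ref{cut}. Therefore $k\,e(f)=0$.
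\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an essential map $f\colon X\to D$. Then $e(f)\ne0$, and Theorem
\ref{explicit} gives $e(u^m)\ne0$ for all $m\ge2$. So every $u^m$ is essential,
and $C(X)$ has nonzero relative cohomology in arbitrarily high degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
Choose an essential map $f=(\alpha,\beta)\colon X\to D$. The crossing continua
form a nonempty compact subset of $C(X)$ without singletons. Let $s_0>0$ be the
minimum of $\mu$ on this set. Fix $s\in(0,s_0)$ and put $P=\mu^{-1}(s)$.

Fix a metric $\rho$ on $X$. All members of $P$ have diameter at least some $d>0$.
Let $x_1,\dots,x_n$ be a $d/4$-net in $X$ and put
$$\gamma_j(x)=\frac{2\rho(x,x_j)}{d}-\frac12,\qquad
F_j=\{M\in P:\gamma_j(M)\supset{\bf I}\}.$$
The sets $F_j$ are closed. They cover $P$: if $x,x'\in M$ are at distance at least
$d$ and $\rho(x,x_j)\le d/4$, then $\gamma_j(x)\le0$ and $\gamma_j(x')\ge1$.

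Suppose that $P$ is weakly infinite-dimensional (the first case) or that
$\dim_{\mathbb Z}P<\infty$ (the second case). For $j=0,\dots,n$ we construct maps
$\pi_j\colon P_j\to P$ of weight $1$ and
$\varphi^j\colon X\times P_j\to\mathbb R$ such that

(1) $\alpha-j/n\le\varphi^j\le\alpha$;

(2) $\varphi^j(\,\cdot\,,q)$ is not identically zero on $\pi_j(q)$ whenever
$\pi_j(q)\in F_1\cup\dots\cup F_j$;

(3) in the first case $\pi_j$ is a homeomorphism.

Start with $P_0=P$, the identity map $\pi_0$, and $\varphi^0=\alpha$. Let the
objects with index $j-1$ be given. By (2) and compactness there is
$\varepsilon\in(0,1/n)$ such that
$$\max_{x\in\pi_{j-1}(q)}|\varphi^{j-1}(x,q)|>\varepsilon
\quad\text{whenever }\pi_{j-1}(q)\in F_1\cup\dots\cup F_{j-1}.$$
Let $u\colon P_{j-1}\to{\bf I}^\infty$ be the map which Lemma \ref{walls} assigns
to $M_q=\pi_{j-1}(q)$, $\gamma_j$, $\varphi^{j-1}$ and $\varepsilon$.

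In the first case some $u^m$ is inessential, and we let
$P_j\subset P_{j-1}\times{\bf I}^m$ be the graph given by Lemma \ref{avoid}(i). In
the second case $\dim_{\mathbb Z}P_{j-1}\le\dim_{\mathbb Z}P$, because a map of
compacta with zero-dimensional fibers cannot lower cohomological dimension
\cite{drusp}. So $e(u^m)=0$ for some $m\ge2$, and we take
$P_j\subset P_{j-1}\times{\bf I}^m$ from Lemma \ref{avoid}(ii) with $k=1$. In both
cases put
$$\pi_j(q,t)=\pi_{j-1}(q),\qquad
\varphi^j(x,(q,t))=(\varphi^{j-1})_t(x,q),$$
in the notation of Lemma \ref{walls}. Then $\pi_j$ has weight $1$, and (1) and (3)
hold. Property (2) holds over $F_j$ by Lemma \ref{walls}, and over the earlier
sets by the choice of $\varepsilon$.

The maps $\pi_n$ and $\varphi^n$ satisfy the hypotheses of Lemma \ref{cut} with
$k=1$. Hence $e(f)=0$, which contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
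Let $\mu$ be a Whitney map on $C(X)$. If all its levels have dimension at most
$1$, then $\dim C(X)\le2$ by the Hurewicz formula. Otherwise some level $W$ has
$\dim W\ge2$. Distinct members of $W$ are disjoint, since intersecting members
would be nested and have the same value of $\mu$. The union of the members of a
subcontinuum of $W$ is a subcontinuum of $X$, and it depends continuously on the
subcontinuum of $W$. By disjointness this map $C(W)\to C(X)$ is injective, so it
is an embedding. By Theorem \ref{main}, $C(W)$ is strongly infinite-dimensional
and has infinite integral cohomological dimension. Both properties pass from a
closed subset to the whole compactum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
There is again a map $f\colon X\to D$ with $e(f)\ne0$. Define
$u\colon C(X)\to{\bf I}^\infty$ by the formula of Theorem \ref{explicit}. Embed
$X$ in a Tychonoff cube. For a countable set $\lambda$ of coordinates, let
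$X_\lambda$ be the image of $X$ under $x\mapsto(f(x),x|_\lambda)$. Then $X$ is the
inverse limit of the compacta $X_\lambda$, and $C(X)$ is the inverse limit of the
spaces $C(X_\lambda)$.

The map $f$ factors through maps $f_\lambda\colon X_\lambda\to D$, and
$e(f_\lambda)\ne0$ because this class pulls back to $e(f)$. The map $u$ factors
through the corresponding maps $u_\lambda\colon C(X_\lambda)\to{\bf I}^\infty$. If
$e(u^m)=0$ for some $m\ge2$, then continuity of \v Cech cohomology gives
$e((u_\lambda)^m)=0$ for some $\lambda$. This contradicts Theorem \ref{explicit}.
So $e(u^m)\ne0$ for all $m\ge2$, and both conclusions follow.
\end{proof}

\end{document}
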